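# Short proofs of future completeness and $C^0$-inextendibility for homogeneous cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gunara recently proved future geodesic completeness for expanding homogeneous Einstein–scalar spacetimes, settling a conjecture of Gödeke and Rendall. We derive his theorem, with all its constants, from one completed square. We also extend it, for arbitrary nonnegative potentials, from five to nine spatial dimensions. We then give a short proof of his second main theorem, on $C^0$-inextendibility of the past end. It shows that his timelike-filling hypothesis and his restriction to two-step nilpotent groups are both unnecessary.

## 1. Results and previous work

Throughout, $X=L/H$ is a connected homogeneous space of dimension $n\ge2$. A subgroup $\Gamma<L$, possibly trivial, acts freely and properly discontinuously on $X$. We put $M=(t_-,t_+)\times\Gamma\backslash X$, and $h_t$ is a smooth family of $L$-invariant Riemannian metrics.

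### 1.1 The expanding end

Let $(\mathcal T,\mathsf G)$ be a finite-dimensional complete Riemannian manifold and let $V\in C^\infty(\mathcal T)$. Let $g=-dt^2+h_t$ and $\Phi(t)\in\mathcal T$ be a maximal homogeneous solution of
$$
\operatorname{Ric}(g)=\Phi^*\mathsf G+\frac{2V(\Phi)}{n-1}\,g,\qquad D_t\dot\Phi+\theta\dot\Phi+\operatorname{grad}V=0. \tag{1}
$$
Here $K=\frac12h^{-1}\dot h$ and $\theta=\operatorname{tr}K$. Write $R$ for the scalar curvature of $h_t$, and assume
$$
\theta_0:=\theta(t_0)>0,\qquad R\le0\ \text{ and }\ V(\Phi)\ge0\quad\text{on }[t_0,t_+). \tag{2}
$$
Along a future causal geodesic with affine parameter $\lambda$, put $E=dt/d\lambda$. We say *complete* for future timelike and null geodesically complete. Set
$$
\beta_2=0,\qquad \beta_n=\frac{(n-1)^2}{4n}\ \ (n\ge3),\qquad \alpha_n=\frac{\sqrt n-1}{2}.
$$
Set also $c_2=\beta_2=0$, $c_3=\beta_3=\frac13$, and $c_n=\alpha_n$ for $n\ge4$. The following is the main theorem of [1].

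**Theorem 1** (Gunara [1, Theorem 1.1]). *Assume (1) and (2).*

(a) $t_+=\infty$.

(b) *For $\beta=\beta_n$, and also for $\beta=c_n$ if $V\equiv0$, every future causal geodesic satisfies, for $t\ge t_0$,*
$$
E(t)\le E(t_0)\Big(\frac{\theta_0}{\theta(t)}\Big)^{\beta},\qquad
\lambda(t)-\lambda(t_0)\ge\frac1{E(t_0)\theta_0^{\beta}}\int_{t_0}^t\theta(s)^\beta\,ds .
$$
*If $\int^\infty\theta^\beta dt=\infty$, then $M$ is complete.*

(c) *$M$ is complete in each of these cases: (i) $V\equiv0$ and $n\le9$; (ii) $n\le5$; (iii) $n\ge3$ and $\int^\infty V(\Phi)^{\beta_n/2}dt=\infty$.*

(d) *If $V(\Phi)\ge V_*>0$, then $\theta\ge\sqrt{2nV_*/(n-1)}$, each geodesic has bounded energy $E$, and $M$ is complete.*

(e) *Let $G\not\cong \mathrm{SU}(2)\times\mathbb R$ be a connected, simply connected four-dimensional Lie group. Every maximal homogeneous vacuum development on $G$ that expands at one time is complete.*

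Rendall [3] had treated $n=3$ under energy conditions. Gödeke and Rendall [2] treated vacuum with $n<9$ under an oscillation bound on the least Kasner exponent, and conjectured (e). The proof in [1] is the only earlier proof of Theorem 1 that I know.

Section 3 keeps the standard continuation argument and Gunara's idea of comparing $E$ with a power of $\theta$. The simplification is in the central estimate. In [1] it comes from two square-root bounds for the least eigenvalue of $K$. The second bound is followed by two substitutions and a maximization by calculus, with cases. Here both exponents come directly from one square, inequality (6).

For the conjecture itself, the mechanism fits in one line. In vacuum with $n\le9$, the eigenvalues $k_i$ of $K$, in any order, satisfy
$$
\theta k_1-\dot\theta=\sum_{i\ge2}\Big(k_i+\frac{k_1}2\Big)^2+\frac{9-n}{4}\,k_1^2\ \ge0 .
$$
This makes the logarithmic volume $\int\theta\,dt$ concave along causal geodesics. It therefore cannot reach infinity in finite affine time.

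The same square gives a new result, which contains both (i) and (ii).

**Theorem 2.** *Under (1) and (2), $E(t)\le E(t_0)\,(2\theta_0/\theta(t))^{\alpha_n}$ for $t\ge t_0$. The spacetime is complete whenever $n\le9$. In any dimension it is complete if $\int^\infty V(\Phi)^{\alpha_n/2}dt=\infty$.*

### 1.2 The past end

Now let $g=-N(t)^2dt^2+h_t$, with $N$ smooth and positive. No field equation is imposed.

A *$C^0$ extension* is a smooth isometric embedding of $M$ as a proper open subset of a connected Hausdorff manifold $\widetilde M$ with a continuous Lorentzian metric. Its past boundary $\partial^-M$ consists of the points of $\partial M$ from which a timelike curve of $\widetilde M$ runs into $M$, future directed there. The future boundary $\partial^+M$ is defined dually.

Fix an invariant metric $h_*$ on $X$, and let $m(t)>0$ be the largest number with $h_t\ge m(t)^2h_*$. We assume
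$$
\Lambda(t):=\int_{t_-}^t\frac{N(s)}{m(s)}\,ds<\infty . \tag{3}
$$

**Theorem 3.** *Suppose that (3) holds and that $M$ has a $C^0$ extension with $\partial^-M\ne\emptyset$. Then there is a nonempty open set $U\subset X$ whose volume and diameter in $(X,h_t)$ stay bounded as $t\downarrow t_-$.*

**Corollary 4.** *Let $X=L=G$ be a simply connected Lie group, let $\Gamma$ be any discrete subgroup, and assume (3). Let $\bar h_t$ be the quotient metric on $\mathfrak g/[\mathfrak g,\mathfrak g]$. Suppose that, in fixed bases,*
$$
\limsup_{t\downarrow t_-}\lambda_{\max}(\bar h_t)=\infty\qquad\text{or}\qquad\limsup_{t\downarrow t_-}\det h_t=\infty .
$$
*Then every $C^0$ extension has $\partial^-M=\emptyset$. If $M$ is also future timelike geodesically complete, it has no $C^0$ extension.*

The second main theorem of [1], Theorem 6.4, is Corollary 4 for two-step nilpotent groups under an extra hypothesis, $\kappa_{\rm opt}\le\frac12$. That hypothesis ensures *future one-connectedness*: timelike curves with the same endpoints are homotopic through timelike curves. The proof runs through Sections 3–6 of [1].

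That proof follows Sbierski's method for Schwarzschild [4, 5], as do [7, 8, 9]. One proves future one-connectedness, builds a compact timelike separator, and confines a whole chronological past to one chart. Section 5 needs none of these three steps. The only family of timelike curves it uses consists of translates of the coordinate lines of the extension.

The third main result of [1], on Bianchi II, combines the first two with explicit computations for Taub's solution. I do not revisit those computations.

## 2. A standard observation

Invariant Riemannian metrics are complete, and the $h_t$ are uniformly equivalent on compact time intervals. So a causal curve along which $t$ tends to an interior value has finite spatial length near that end, and converges in $M$.

Hence $t\to t_+$ along every future-inextendible causal curve, and $t\to t_-$ along every past-inextendible one. In particular $M$ is globally hyperbolic. A future-incomplete causal geodesic has no future endpoint [10, Lemma 5.8], so $t\to t_+$ along it.

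## 3. Proof of Theorem 1

**Existence.** Let $\Sigma=K-\frac\theta nI$. The Gauss and Raychaudhuri equations give
$$
\begin{aligned}
\theta^2&=|K|^2+|\dot\Phi|^2+2V-R,\\
-\dot\theta&=|K|^2+|\dot\Phi|^2-\frac{2V}{n-1}
=\frac n{n-1}\big(|\Sigma|^2+|\dot\Phi|^2\big)-\frac R{n-1}.
\end{aligned}\tag{4}
$$
By (2), $0\le-\dot\theta\le\theta^2$. Using also $|K|^2\ge\theta^2/n$, we get
$$
\frac{\theta_0}{1+\theta_0(t-t_0)}\le\theta\le\theta_0,\qquad |K|,|\dot\Phi|\le\theta,\qquad \theta^2\ge\frac{2n}{n-1}V. \tag{5}
$$

An invariant tensor is determined by its value at one point. So the evolution equations are a smooth finite-dimensional ODE for $(h,K,\Phi,\dot\Phi)$. As usual it preserves the constraints, since by the Bianchi identity their defects obey a linear homogeneous ODE.

On a bounded interval $[t_0,T)$, the bound $|K|\le\theta_0$ keeps $h_t$ uniformly equivalent to $h_{t_0}$. The bound $|\dot\Phi|\le\theta_0$ keeps $\Phi$ in a compact ball of $\mathcal T$. The state thus stays in a compact set, and the solution continues past $T$. This proves (a).

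**The square.** Let $k$ be an eigenvalue of $K$, and let $P$ be the orthogonal projection onto a corresponding eigenline. For $s>0$,
$$
-4s\,\theta k\le(\theta-sk)^2=\langle K,\,I-sP\rangle^2,\qquad |I-sP|^2=n-2s+s^2. \tag{6}
$$
Apply Cauchy–Schwarz with $s=\sqrt n$ and with $s=n$. In the second case $I-nP$ is trace free, so $K$ may first be replaced by $\Sigma$. The results are
$$
-\theta k\le\alpha_n|K|^2,\qquad -\theta k\le\frac{n-1}{4}|\Sigma|^2. \tag{7}
$$
(The first is a case of the real form of Buzano's inequality [11].)

By (4), $|\Sigma|^2\le-\frac{n-1}n\dot\theta$ always, and $|K|^2\le-\dot\theta$ if $V\equiv0$. If $n=2$, then $2\det K=\theta^2-|K|^2\ge0$, so $K\ge0$. Thus, for every exponent $\beta$ in (b), the function $w=\theta^\beta$ satisfies
$$
w>0,\qquad \dot w\le0,\qquad wK\ge\dot w\,I. \tag{8}
$$

**Concavity.** Let $w(t)$ be any $C^1$ function satisfying (8). Let $v$ be the spatial part of the affine tangent of a future causal geodesic. Then $|v|\le E$, and the geodesic equation gives $dE/d\lambda=-\langle Kv,v\rangle$. Hence
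$$
\frac{d}{d\lambda}(wE)=\dot wE^2-w\langle Kv,v\rangle\le\dot w\,(E^2-|v|^2)\le0 .
$$
In other words, $\int w\,dt$ is a concave function of $\lambda$. Therefore
$$
wE\le w(t_0)E(t_0),\qquad \int_{t_0}^tw(s)\,ds\le w(t_0)E(t_0)\big(\lambda(t)-\lambda(t_0)\big). \tag{9}
$$
By Section 2, $t\to\infty$ along any future-incomplete causal geodesic. So none exists if $\int^\infty w\,dt=\infty$.

**Conclusion.** Taking $w=\theta^\beta$ proves (b).

By the first bound in (5), $\int^\infty\theta^\beta dt=\infty$ whenever $0\le\beta\le1$. Since $c_n\le1$ for $n\le9$ and $\beta_n\le1$ for $n\le5$, this gives (c)(i) and (c)(ii). The last bound in (5) gives (c)(iii) and (d).

For (e) we use the same known fact as [1]: $\mathrm{SU}(2)\times\mathbb R$ is the only connected, simply connected four-dimensional Lie group with a left-invariant metric of positive scalar curvature [2, Section 5]. So (2) holds, and (c)(i) applies. ∎

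## 4. Proof of Theorem 2

We lower $K$ by a multiple of the identity until it satisfies the vacuum Hamiltonian constraint. By (4) and (2), we can define $z\in[0,\theta]$ by
$$
z^2=\frac n{n-1}\big(|\Sigma|^2-R\big)=\theta^2-\frac n{n-1}\big(|\dot\Phi|^2+2V\big).
$$
This quantity is familiar from cosmic no-hair arguments [12, 13]. Put $A=\Sigma+\frac znI$. Then
$$
K\ge A,\qquad \operatorname{tr}A=z,\qquad |A|^2=z^2+R=\frac{n|\Sigma|^2-R}{n-1}.
$$
The scalar equation gives $\frac d{dt}(|\dot\Phi|^2+2V)=-2\theta|\dot\Phi|^2$. Together with (4), this yields
$$
-\dot\theta=|A|^2+\frac n{n-1}|\dot\Phi|^2,\qquad \frac d{dt}z^2=-2\theta|A|^2. \tag{10}
$$
Since $|A|^2\le z^2$, Gronwall's inequality shows that either $z\equiv0$ or $z>0$ throughout $[t_0,\infty)$.

We claim that $w=(\theta+z)^{\alpha_n}$ satisfies (8). It is positive and nonincreasing. If $z\equiv0$, then $K\ge A=0$, which suffices. If $z>0$, then (10) gives
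$$
-(\dot\theta+\dot z)\ge|A|^2+\frac\theta z|A|^2=(\theta+z)\frac{|A|^2}{z}.
$$
The first inequality in (7) is purely algebraic, so it applies to $A$. Hence
$$
K\ge A\ge-\alpha_n\frac{|A|^2}{z}\,I\ge\frac{\dot w}{w}\,I,
$$
which proves the claim.

Now $\theta^{\alpha_n}\le w\le(2\theta)^{\alpha_n}$. So (9) gives the energy bound, and gives completeness whenever $\int^\infty\theta^{\alpha_n}dt=\infty$. By (5), this integral diverges if $n\le9$ or if $\int^\infty V(\Phi)^{\alpha_n/2}dt=\infty$. ∎

**Remark.** The scalar inequalities used here cannot give more than nine dimensions. For $n\ge10$, the metric
$$-dt^2+t^{1-\sqrt n}dx_1^2+t\,(dx_2^2+\dots+dx_n^2)$$
has $R=0$ and $-\dot\theta=|K|^2\le\theta^2$. Its null geodesics in the $x_1$-direction have $E\propto t^{\alpha_n}$ and are future incomplete. This metric does not solve (1), so it does not decide the question for $n\ge10$.

## 5. Proof of Theorem 3

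We use Sbierski's boundary chart, which is also the starting point in [1]. See [5, Proposition 2.2 and its proof], or [7, Lemma 2.16] for the time-reversed form stated here.

> Let $M$ be globally hyperbolic and let $p\in\partial^-M$. There is a chart $Q=(-\varepsilon_0,\varepsilon_0)\times(-\varepsilon_1,\varepsilon_1)^n$ of $\widetilde M$, centred at $p$ and with coordinates $(u,x)$, in which the metric is as close as we wish to the Minkowski metric. In this chart there is a Lipschitz function $f:(-\varepsilon_1,\varepsilon_1)^n\to(-\varepsilon_0,\varepsilon_0)$, with $f(0)=0$, whose graph lies in $\partial M$. The set $\Omega=\{(u,x)\in Q:u>f(x)\}$ lies in $M$, and $\partial_u$ is future directed there.

Take the metric so close to Minkowski that on $\Omega$:

- future causal vectors lie in the closed convex cone $\mathcal C=\{(v^0,v):|v|\le2v^0\}$;
- spacelike vectors satisfy $|v^0|\le2|v|$;
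- $g\le2(du^2+|dx|^2)$.

Choose $\varepsilon>0$ so that the compact cylinder $D=\{|u|\le\varepsilon,\ |x|\le5\varepsilon\}$ lies in $Q$. Choose a closed ball $B\subset\mathbb R^n$ about $0$, of positive radius at most $\varepsilon$, on which $|f|<\varepsilon$. Put $\Omega'=\Omega\cap\{u<\varepsilon\}$.

Let $\pi:(t_-,t_+)\times X\to M$ be the covering map, and let $d_*$ be the distance of $h_*$.

Writing the slices as graphs, and trapping a family of timelike curves by an open-and-closed argument, are ideas from [4, 5]. Lifting the slices to $X$ is from [1]. The new point is Step 2.

**Step 1. The limit map.** For $x\in B$, the line $u\mapsto(u,x)$, $f(x)<u\le\varepsilon$, is timelike and past inextendible in $M$. By Section 2, $t$ increases along it from $t_-$. Put $T_0=\min_{x\in B}t(\varepsilon,x)>t_-$, and parametrize these lines by $t$:
$$
\gamma_x(t)=(u_t(x),x)\in\Omega',\qquad t_-<t<T_0 .
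$$
The function $u_t(x)$ is smooth by the implicit function theorem, and $\gamma_x(t)\to(f(x),x)$ as $t\downarrow t_-$.

Since $\Omega$ is simply connected, its inclusion in $M$ lifts through $\pi$. Fix one lift, and write the lifted lines as $\hat\gamma_x(t)=(t,F_t(x))$.

The graph of $u_t$ lies in a time slice. It is therefore spacelike, and $|du_t|\le2$. Its induced metric is $F_t^*h_t$. Hence $F_t:B\to X$ is a local diffeomorphism on the interior of $B$, and
$$
F_t^*h_t\le10\,|dx|^2. \tag{11}
$$

Since $\hat\gamma_x$ is timelike, $d_*(F_s(x),F_t(x))\le\Lambda(t)$ for $s<t$. By (3) and completeness of $h_*$, the maps $F_t$ converge uniformly as $t\downarrow t_-$ to a continuous map $F:B\to X$. Put $o=F(0)$ and $Z=F^{-1}(o)$.

**Step 2. The set $Z$ is totally disconnected.** Let $S\subset Z$ be connected, and fix $x\in S$ and $T\in(t_-,T_0)$.

Choose a smooth map $\sigma$ from a neighbourhood of $o$ to $L$ with $\sigma(q)\,o=q$. For $s$ near $t_-$ and $y\in S$, put
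$$
a_{s,y}=\sigma(F_s(x))\,\sigma(F_s(y))^{-1},\qquad
\eta_{s,y}(t)=\pi\big(a_{s,y}\hat\gamma_y(t)\big),\quad s\le t\le T .
$$
The group $L$ acts isometrically on $(t_-,t_+)\times X$, and $a_{s,y}$ sends $F_s(y)$ to $F_s(x)$. So each $\eta_{s,y}$ is a future timelike curve in $M$ starting at $\gamma_x(s)$. These curves depend continuously on $y$, and $\eta_{s,x}=\gamma_x|_{[s,T]}$.

Since $F=o$ on $S$, the elements $a_{s,y}$ tend to the identity as $s\downarrow t_-$, uniformly in $y\in S$. The set $\{\hat\gamma_y(T):y\in B\}$ is a compact subset of the open set $\pi^{-1}(\Omega')$. So for $s$ close enough to $t_-$, every $\eta_{s,y}$ ends in $\Omega'$. Fix such an $s$.

Suppose that $\eta_{s,y}$ lies in $Q$. It starts in $\Omega$ and cannot meet the graph of $f$, which is disjoint from $M$. So it stays in $\Omega$, and its tangent lies in $\mathcal C$. Its height $u$ increases within $(-\varepsilon,\varepsilon)$, so its horizontal displacement is at most $4\varepsilon$. Thus it lies in $D$. We have shown that
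$$
\{y\in S:\eta_{s,y}\subset Q\}=\{y\in S:\eta_{s,y}\subset D\}.
$$
The left side is open in $S$, the right side is closed in $S$, and both contain $x$. So both equal $S$.

It follows that $\eta_{s,y}(T)-\gamma_x(s)\in\mathcal C$ for every $y\in S$. Let $s\downarrow t_-$, so that $\eta_{s,y}(T)\to\gamma_y(T)$, and then let $T\downarrow t_-$. We obtain
$$
|y-x|\le2\big(f(y)-f(x)\big)\qquad\text{for all }x,y\in S.
$$
Exchanging $x$ and $y$ and adding gives $x=y$.

**Step 3. The images $F_t(B)$ contain a fixed ball.** In a compact totally disconnected metric space, every point has arbitrarily small neighbourhoods that are both open and closed. Choose such a neighbourhood $Z_0$ of $0$ in $Z$, disjoint from $\partial B$.

The compact sets $Z_0$ and $\partial B\cup(Z\setminus Z_0)$ are disjoint. So a small open neighbourhood $W$ of $Z_0$ in $\mathbb R^n$ satisfies $\overline W\subset\operatorname{int}B$ and $\partial W\cap Z=\emptyset$.

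Put $2\rho=d_*(o,F(\partial W))>0$, and let $U$ be the open $d_*$-ball of radius $\rho$ about $o$. If $t<T_0$ and $\Lambda(t)<\rho$, then $F_t(0)\in U$ and $F_t(\partial W)\cap U=\emptyset$. Hence
$$U\cap F_t(W)=U\cap F_t(\overline W)$$
is nonempty, open and closed in the connected set $U$. Therefore $U\subset F_t(B)$. By (11),
$$
\operatorname{diam}_{h_t}U\le\sqrt{10}\,\operatorname{diam}B,\qquad
\operatorname{Vol}_{h_t}U\le10^{n/2}\operatorname{Vol}B
$$
for all such $t$. ∎

## 6. Proof of Corollary 4

Suppose $\partial^-M\ne\emptyset$, and let $U$ be the ball just constructed. Its volume is a fixed positive multiple of $\sqrt{\det h_t}$, so $\det h_t$ is bounded near $t_-$.

The projection $\mathfrak g\to\mathfrak g/[\mathfrak g,\mathfrak g]$ integrates to a homomorphism $G\to\mathfrak g/[\mathfrak g,\mathfrak g]$. This map is open and $1$-Lipschitz from $h_t$ to $\bar h_t$. The image of $U$ thus contains a fixed Euclidean ball of bounded $\bar h_t$-diameter. So $\lambda_{\max}(\bar h_t)$ is bounded too, a contradiction.

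The last assertion follows from two published results, as in [1]. Every $C^0$ extension has $\partial^+M\cup\partial^-M\ne\emptyset$ [4, Lemma 2.17]. A globally hyperbolic, future timelike geodesically complete spacetime has $\partial^+M=\emptyset$ in every $C^0$ extension [6]. ∎

**The supplements to [1, Theorem 6.4].** That theorem also asserts stability under small two-sided metric comparisons and allows an invariant shift. Stability is now immediate and needs no smallness: the hypotheses of Corollary 4 are unchanged when $N$ and $h_t$ are replaced by uniformly comparable data.

A shift is removed as in [1]. Let $\omega$ be the left Maurer–Cartan form, and consider
$$-N^2dt^2+h_t(\omega+b\,dt,\ \omega+b\,dt),\qquad b(t)\in\mathfrak g.$$
Solve $a^{-1}\dot a=-b$. The map $(t,\Gamma x)\mapsto(t,\Gamma xa(t))$ pulls this metric back to $-N^2dt^2+(\operatorname{Ad}_{a^{-1}})^*h_t$.

For nilpotent $G$, this changes neither $\det h_t$ nor $\bar h_t$. So Corollary 4 applies once (3) holds for the new metric. That condition follows from (3) for $h_t$ when $\operatorname{Ad}_{a}$ and its inverse are bounded. On a two-step group they are bounded if $a(t)$ is bounded modulo the centre, and in particular if $b$ is integrable modulo the centre.
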